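\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\nw}{\bm n\cdot\bm\omega}
\newcommand{\lw}{\bm l\cdot\bm\omega}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Diagonalization without Nash-Moser iteration]{Diagonalization in a quantum kicked rotor model without Nash-Moser iteration}
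\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shi and Wen on the diagonalization of lattice quasi-periodic operators with power-law hopping and meromorphic monotone potentials. The Nash-Moser scheme is replaced by one contraction, in which no small divisor occurs, followed by one linear cohomological equation. The proof also shows that the loss of decay is at most the Diophantine exponent, and that the conjugacy obeys a bound linear in the hopping.
\end{abstract}

\maketitle

\section{Introduction}

The quantum kicked rotor \cite{Cas79} is the quantization of the standard map, and its motion typically lacks the diffusion seen in the classical system. Fishman, Grempel and Prange \cite{FGP82,GFP82} traced this effect to Anderson localization for a lattice operator whose hopping is determined by the kick. When the kinetic energy of the rotor is linear in the momentum, that operator has the form
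\begin{align}\label{model}
(H_zu)(\bm n)=\sum_{\bm m\in\Z^d}\phi(\bm n-\bm m)u(\bm m)+V(z-\nw)u(\bm n)
\end{align}
with $V(z)=\tan(\pi z)$. A kick of finite smoothness produces a hopping $\phi$ that decays only like a power. For small $\phi$ one would like to conjugate $H_z$ to a diagonal operator, uniformly in the phase $z$. The obstacle is that the divisors $V(z)-V(z-\nw)$ accumulate at zero, and that they change as soon as the diagonal is corrected.

For exponentially decaying hopping, KAM diagonalization goes back to Craig \cite{Cra83}, Bellissard-Lima-Scoppola \cite{BLS83} and P\"oschel \cite{Pos83}. In particular, \cite{BLS83} introduced the class of meromorphic monotone potentials, for which lower bounds on the divisors survive small holomorphic corrections. Shi \cite{Shi23} reached power-law hopping by a Nash-Moser scheme. Shi and Wen \cite{SW23} then carried out such a scheme for the potentials of \cite{BLS83} and obtained a diagonalization that is uniform in the phase. Real monotone potentials without analyticity have been treated by perturbation series \cite{KPS22}, by Jacobi rotations \cite{KPS25}, by multi-scale analysis \cite{CSZ25} and, for $d=1$, by large deviation estimates \cite{Cao26}. Most recently, Cao-Shi-Wang \cite{CSW26} extended the multi-scale analysis to power-law hopping.

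The purpose of this paper is to prove the diagonalization theorem of \cite{SW23} with no induction on scales, no smoothing operators and no tame estimates. The idea is to change the unknown. View an eigenvector as a function $u(\theta)$ on $\T^d$. The eigenvalue equation becomes a linear relation among the translates $u(\theta-k\bm\omega)$, $k\in\Z$. After the poles of $V$ are divided out, the coefficients of this relation decay exponentially in $k$. This comes from analyticity in $z$, however slowly the hopping decays. As new unknown we take, up to an additive constant,
\[
g(\theta)=\log\frac{u(\theta-\bm\omega)}{u(\theta)}.
\]
Each ratio $u(\theta-k\bm\omega)/u(\theta)$ is the exponential of a sum of $|k|$ translates of $\pm g$. Dividing the relation by $u$ thus leaves an equation of Riccati type for $g$ alone, and this equation contains no small divisor. A monotone potential turns out to be univalent, which allows us to solve the equation by contraction. Small divisors appear only once, when $u$ is recovered from $g$.

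Recovering an eigenvector from a scalar cohomological equation is the classical way to solve the models with $V(z)=e^{2\pi\sqrt{-1}z}$ \cite{Sar82} and $V(z)=\tan(\pi z)$ \cite{GFP82,FP84,Sim85}, where the dual equation is of first order. The reduction of an infinite-range dual equation to a finite-dimensional center cocycle is due to Ge-Jitomirskaya \cite{GJ24} and Li-Wang-You-Zhou \cite{LWYZ26}. In \cite{LWYZ26} the potential is real analytic, the center has even dimension, and a KAM scheme is still applied to it. Our $e^g$ can be regarded as a one-dimensional center cocycle, but we construct it directly and use no result of those papers. We also mention that Alazard-Shao \cite{AS23} have replaced KAM iterations by fixed point theorems in other problems, by means of paradifferential calculus.

\subsection{Main results}
We keep the setting of \cite{BLS83,SW23}. Let $D_R=\{z\in\C:\ |\Im z|<R\}$, and let $\mathscr H_R$ be the space of bounded holomorphic $1$-periodic functions on $D_R$. Write $\T=\R/\Z$ and $\|a\|_\T=\dist(a,\Z)$. A $1$-periodic meromorphic function $V$ on $D_R$ belongs to $\mathscr P_R$ if, for some $c>0$,
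\begin{align}\label{mono}
|V(z)-V(z-a)|\ge c\|a\|_\T\quad\text{for }z\in D_R,\ a\in\R,
\end{align}
whenever both values are finite. The largest such $c$ is denoted by $|V|_R$.

For $\bm n\in\Z^d$ put $|\bm n|=\max_i|n_i|$ and $\langle\bm n\rangle=\max\{1,|\bm n|\}$. Fix $\gamma>0$ and $\tau>d$. We write $\bm\omega\in{\rm DC}_{\tau,\gamma}$ if $\bm\omega\in[0,1]^d$ and
\[
\|\nw\|_\T\ge\gamma\langle\bm n\rangle^{-\tau}\quad\text{for all }\bm n\in\Z^d\setminus\{\bm0\}.
\]
For $s\ge0$, the space $\mathscr U_{R,s}^{\bm\omega}$ consists of the kernels $\cM=(\cM(z,\bm n))$ with $\cM(\cdot,\bm n)\in\mathscr H_R$ and
\[
\|\cM\|_{R,s}=\sup_{z\in D_R}\sum_{\bm n\in\Z^d}|\cM(z,\bm n)|\langle\bm n\rangle^s<\infty.
\]
Its product and involution are
\begin{align}
\label{prod}(\cM_1\cM_2)(z,\bm n)&=\sum_{\bm l\in\Z^d}\cM_1(z,\bm l)\cM_2(z-\lw,\bm n-\bm l),\\
\label{inv}\cM^*(z,\bm n)&=\overline{\cM(\bar z-\nw,-\bm n)}.
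\end{align}
A function $f(z)$ is identified with the diagonal kernel $f(z)\delta_{\bm n\bm0}$, so that $f^*(z)=\overline{f(\bar z)}$, and the unit is $\bm1=\delta_{\bm n\bm0}$. Identities involving a meromorphic $f$ are read entry by entry, away from the poles. A kernel is self-adjoint if $\cM^*=\cM$, and unitary if $\cM\cM^*=\cM^*\cM=\bm1$. The operator \eqref{model} corresponds to $V+\cM$ with $\cM(z,\bm n)=\phi(-\bm n)$.

\begin{thm}\label{mthm}
Let $\bm\omega\in{\rm DC}_{\tau,\gamma}$, $R>0$, $s\ge\tau$ and $V\in\mathscr P_R$. There are $\ep_*,C_*>0$, depending only on $R,s,\gamma,|V|_R$, with the following property. If $\cM\in\mathscr U_{R,s}^{\bm\omega}$ and $\|\cM\|_{R,s}<\ep_*$, then there exist an invertible $\cU\in\mathscr U_{R/2,s-\tau}^{\bm\omega}$ and $\hat V\in\mathscr P_{R/2}$ such that
\begin{align}
\label{t1}&\cU(V+\cM)\cU^{-1}=\hat V,\\
\label{t2}&\|\cU^{\pm1}-\bm1\|_{R/2,s-\tau}\le C_*\|\cM\|_{R,s},\\
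\label{t3}&V-\hat V\in\mathscr H_{R/2},\quad\|V-\hat V\|_{R/2,0}\le3\|\cM\|_{R,s},\quad|\hat V|_{R/2}\ge\tfrac12|V|_R.
\end{align}
If $V$ and $\cM$ are self-adjoint, then $\hat V^*=\hat V$ and $\cU$ can be chosen unitary.
\end{thm}

The main theorem of Shi and Wen follows at once, with their constants $K_1$ and $K_2$ equal to $1$ and $3$.

\begin{cor}[{\cite[Theorem 1.1]{SW23}}]\label{cor}
Let $\bm\omega\in{\rm DC}_{\tau,\gamma}$, $\delta,\alpha_0,R>0$, $\alpha>\alpha_0+\tau+4\delta$ and $V\in\mathscr P_R$. There is $\ep_0=\ep_0(R,\alpha,\alpha_0,\gamma,\tau,|V|_R,\delta)>0$ with the following property. If $\cM\in\mathscr U_{R,\alpha+3\delta}^{\bm\omega}$ and $\|\cM\|_{R,\alpha+3\delta}<\ep_0$, then there exist an invertible $\cU\in\mathscr U_{R/2,\alpha-\tau-4\delta}^{\bm\omega}$ and $\hat V\in\mathscr P_{R/2}$ such that \eqref{t1} holds, \eqref{t3} holds with $s=\alpha+3\delta$, and
\[
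\|\cU^{\pm1}-\bm1\|_{R/2,\alpha-\tau-4\delta}\le\|\cM\|_{R,\alpha+3\delta}^{\frac{3\delta}{\alpha-\alpha_0}}.
\]
If $V$ and $\cM$ are self-adjoint, then $\hat V^*=\hat V$ and $\cU$ can be chosen unitary.
\end{cor}

\begin{rem}
In \cite[\S\S5--7]{SW23}, uniform power-law localization, uniform dynamical localization and Lipschitz continuity of the integrated density of states are derived from this statement. We do not repeat those deductions.
\end{rem}

\begin{rem}
Neither Theorem \ref{mthm} nor the theorem of \cite{CSW26} contains the other. The latter needs no analyticity and only the pointwise bound $|\phi(\bm n)|\le\ep\langle\bm n\rangle^{-r}$ with $r>\tau$. It concerns self-adjoint operators with phase-independent hopping. Theorem \ref{mthm} allows complex potentials and phases and phase-dependent hopping, and its conjugacy is holomorphic in $z$.
\end{rem}

\subsection{Structure of the paper}
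In \S2 we introduce a Banach algebra of kernels and show that monotone potentials are univalent. The Riccati equation is solved in \S3. Theorem \ref{mthm} is proved in \S4 and Corollary \ref{cor} in \S5. The appendix contains a routine verification.

\section{Preliminaries}

From now on $\bm\omega,R,s,V,\cM$ are as in Theorem \ref{mthm}, and
\[
\rho=R/10,\qquad\ep=\|\cM\|_{R,s},\qquad\chi(x)=e^{2\pi\sqrt{-1}x}.
\]
The letter $C$ denotes positive constants depending only on $R,s,\gamma,|V|_R$. We assume that $\ep$ lies below a threshold with the same dependence, which will be lowered finitely many times.

\subsection{A Banach algebra with two products}
For $r>0$ and $t\ge0$, let $\mathscr A_{r,t}$ be the Banach space of kernels $\cK$ with entries in $\mathscr H_r$ and
\[
\nn{\cK}_{r,t}=\sum_{\bm n\in\Z^d}(1+|\bm n|)^t\sup_{z\in D_r}|\cK(z,\bm n)|<\infty.
\]
Clearly $\|\cK\|_{r,t}\le\nn{\cK}_{r,t}$. Besides \eqref{prod} we use the commutative product $\odot$ and the shift $S$ given by
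\begin{align*}
(\cK_1\odot\cK_2)(z,\bm n)&=\sum_{\bm l\in\Z^d}\cK_1(z,\bm l)\cK_2(z,\bm n-\bm l),\\
(S\cK)(z,\bm n)&=\chi(-\nw)\cK(z,\bm n).
\end{align*}

\begin{lem}\label{alg}
The space $\mathscr A_{r,t}$ is a Banach algebra with unit $\bm1$ under each of the two products. The involution \eqref{inv} is an isometry, and $S$ is an isometric automorphism for $\odot$. Moreover, $\nn{\cM}_{9\rho,s}\le C\ep$.
\end{lem}

The proof is in the appendix. We write $\Exp$ and $\Log$ for the usual power series formed with $\odot$. Products written without a symbol, and inverses, always refer to \eqref{prod}.

\subsection{Univalence of the potential}
Condition \eqref{mono} compares points on the same horizontal line. The next lemma removes this restriction.

\begin{lem}\label{univ}
If $\zeta,w\in D_R$ are not poles of $V$, then
\[
|V(w)-V(\zeta)|\ge|V|_R\min\{\dist(w-\zeta,\Z),\ R-|\Im\zeta|\}.
\]
\end{lem}

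\begin{proof}
Put $c=|V|_R$. Letting $a\to0$ in \eqref{mono} shows that $1/V'$ is holomorphic on $D_R$ and bounded by $1/c$.

We first show that $V$ takes each value $E\in\C$ at most once on $D_R/\Z$. Choose $y_1<y_2$ in $(-R,R)$, as close to the endpoints as we like, so that the lines $\Im z=y_j$ contain no pole or zero of $V-E$. By \eqref{mono}, $\Gamma_j(x)=V(x+\sqrt{-1}y_j)$, $x\in\T$, is a smooth simple closed curve with nonvanishing derivative. Let $\sigma_j=\pm1$ be its orientation. By the Jordan curve theorem, its winding number $\nu_j$ about $E$ is $0$ or $\sigma_j$. By Hopf's Umlaufsatz \cite{Hop35}, the winding number of $\Gamma_j'$ about $0$ is $\sigma_j$.

Apply the argument principle on the annulus $\{y_1<\Im z<y_2\}/\Z$. Since $V'$ has no zeros, it has $\sigma_2-\sigma_1\le2$ poles there, counted with multiplicity. This leaves two cases.
\begin{itemize}
\item $V$ has no pole and $\sigma_1=\sigma_2$. Then $V-E$ has $\nu_1-\nu_2\le1$ zeros.
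\item $V$ has just one pole, which is simple, and $\sigma_1=-1$, $\sigma_2=1$. Then $V-E$ has $1+\nu_1-\nu_2\le1$ zeros.
\end{itemize}
This proves the claim.

Now let $\Delta=V(w)-V(\zeta)$. We may assume $|\Delta|<c(R-|\Im\zeta|)$. The solution of $\dot\varphi=\Delta/V'(\varphi)$, $\varphi(0)=\zeta$, has speed at most $|\Delta|/c$, so it stays in $D_R$ for $0\le t\le1$. It does not meet the poles, which are equilibria. Hence $\frac{d}{dt}V(\varphi)=\Delta$ and $V(\varphi(1))=V(w)$. By the claim, $\varphi(1)-w\in\Z$, and so $\dist(w-\zeta,\Z)\le|\Delta|/c$.
\end{proof}

\section{The Riccati equation}

We will look for the eigenvalue in the form $V(\zeta)$. In \S3.1 we find a factor $G$ which turns $V(w)-V(\zeta)$ into $\chi(w-\zeta)-1$, and we expand the correspondingly modified hopping. In \S3.2 we solve the equation for $g$. The Diophantine condition is not used in this section.

\subsection{Division by the potential}

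\begin{lem}\label{div}
There is a holomorphic function $G$ on $D_{9\rho}\times D_{9\rho}$, $1$-periodic in each variable, with $|G|\le C$ and the following property. If $\zeta$ and $w$ are not poles of $V$, then
\begin{align}\label{G}
\chi(w-\zeta)-1=G(\zeta,w)\big(V(w)-V(\zeta)\big)\quad\text{and}\quad G(\zeta,w)\ne0.
\end{align}
\end{lem}

\begin{proof}
Define $G$ by \eqref{G} outside the proper analytic set where $\zeta$ or $w$ is a pole or $w-\zeta\in\Z$. On $D_{9\rho}\times D_{9\rho}$ we have $|\chi(w-\zeta)-1|\le C\min\{\dist(w-\zeta,\Z),\rho\}$. By Lemma \ref{univ}, $G$ is therefore well defined, nonzero and bounded by $C$ outside that set. It extends holomorphically by Riemann's removable singularity theorem. Finally, if $\zeta$ is not a pole, then $G(\zeta,\zeta)=2\pi\sqrt{-1}/V'(\zeta)\ne0$.
\end{proof}

For $\zeta\in D_{8\rho}$ and $a\in D_\rho$, expand in a Fourier series in $a$:
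\begin{align}\label{four}
\cM(\zeta+a,\bm n)\,G(\zeta,\zeta+a-\nw)=\sum_{k\in\Z}\cN_k(\zeta,\bm n)\chi(ka).
\end{align}
The coefficients are holomorphic and $1$-periodic in $\zeta$. Shifting the contour in $a$ and then applying Cauchy's estimate in $\zeta$, we get
\begin{align}\label{Nk}
|\cN_k(\zeta,\bm n)|+|\partial_\zeta\cN_k(\zeta,\bm n)|\le Ce^{-2\pi\rho|k|}\sup_{D_{9\rho}}|\cM(\cdot,\bm n)|\quad\text{for }\zeta\in D_{7\rho}.
\end{align}

\subsection{The fixed point theorem}
In this subsection $\nn{\cdot}$ means $\nn{\cdot}_{6\rho,s}$. Let $\mathscr B=\{g\in\mathscr A_{6\rho,s}:\ \nn{g}\le\rho\}$. For $g\in\mathscr B$ define
\[
\zeta_g(z)=z-\frac{g(z,\bm0)}{2\pi\sqrt{-1}},\qquad\cN_k^g(z,\bm n)=\cN_k(\zeta_g(z),\bm n).
\]
Note that $|\zeta_g(z)-z|<\rho$, so $\zeta_g$ maps $D_{6\rho}$ into $D_{7\rho}$. Define also the Birkhoff sums
\[
\Sigma_kg=\sum_{j=0}^{k-1}S^jg\quad(k\ge0),\qquad\Sigma_kg=-\sum_{j=k}^{-1}S^jg\quad(k<0).
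\]

\begin{thm}\label{fix}
For small $\ep$ there is $g\in\mathscr B$ with $\nn{g}\le C\ep$ such that
\begin{align}\label{ric}
\Exp(g)-\bm1+\sum_{k\in\Z}\cN_k^g\odot\Exp(\Sigma_kg)=0.
\end{align}
\end{thm}

\begin{proof}
Let $g,g'\in\mathscr B$. By \eqref{Nk} and Lemma \ref{alg},
\[
\nn{\cN_k^g}\le C\ep e^{-2\pi\rho|k|},\qquad\nn{\cN_k^g-\cN_k^{g'}}\le C\ep e^{-2\pi\rho|k|}\nn{g-g'}.
\]
Since $\Sigma_k$ is linear with norm at most $|k|$,
\[
\nn{\Exp(\Sigma_kg)}\le e^{\rho|k|},\qquad\nn{\Exp(\Sigma_kg)-\Exp(\Sigma_kg')}\le|k|e^{\rho|k|}\nn{g-g'}.
\]
Denote the sum in \eqref{ric} by $F(g)$. As $\sum_k(1+|k|)e^{-(2\pi-1)\rho|k|}\le C$, it converges absolutely, and
\[
\nn{F(g)}\le C\ep,\qquad\nn{F(g)-F(g')}\le C\ep\nn{g-g'}.
\]
The map $X\mapsto\Log(\bm1-X)$ vanishes at $0$ and is $2$-Lipschitz on $\{\nn{X}\le1/2\}$. So for small $\ep$, the map $g\mapsto\Log(\bm1-F(g))$ is a contraction of $\mathscr B$ into itself, with values of norm at most $C\ep$. Its fixed point satisfies \eqref{ric}.
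\end{proof}

\begin{rem}
Suppose that $\cM$ does not depend on $z$. If $V=\chi$, then $\cN_k=0$ for $k\ne0$. If $V(z)=\tan(\pi z)$, then $\cN_k=0$ for $k\ne0,1$. In both cases \eqref{ric} is linear in $\Exp(g)$ for given $\zeta$, which accounts for the solvability of these two models.
\end{rem}

\section{Proof of Theorem \ref{mthm}}

Let $g$ be given by Theorem \ref{fix}, and put
\[
\zeta=\zeta_g,\qquad\hat V=V\circ\zeta.
\]
Since $\zeta(z+1)=\zeta(z)+1$, the map $\zeta$ is nonconstant, and $\hat V$ is meromorphic and $1$-periodic on $D_{6\rho}$.

\medskip
\noindent\textbf{Step 1. The cohomological equation.} Set
\[
b(z,\bm0)=0,\qquad b(z,\bm n)=\frac{g(z,\bm n)}{\chi(-\nw)-1}\quad(\bm n\ne\bm0),\qquad\cU=\Exp(b).
\]
Since $|\chi(-\nw)-1|\ge4\|\nw\|_\T\ge4\gamma\langle\bm n\rangle^{-\tau}$, we have $\nn{b}_{6\rho,s-\tau}\le C\ep$. This is the only small divisor estimate in the paper. It gives $\nn{\cU-\bm1}_{6\rho,s-\tau}\le C\ep$. By the Neumann series, $\cU$ is invertible for the product \eqref{prod}, and
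\begin{align}\label{U}
\nn{\cU^{\pm1}-\bm1}_{6\rho,s-\tau}\le C\ep\le\tfrac12.
\end{align}
This proves \eqref{t2}.

\medskip
\noindent\textbf{Step 2. The conjugacy.} By construction $g=Sb-b+g_0$, where $g_0$ is the diagonal kernel $2\pi\sqrt{-1}(z-\zeta(z))$. As $Sg_0=g_0$, the Birkhoff sums telescope:
\[
\Sigma_kg=S^kb-b+kg_0\quad\text{for all }k\in\Z.
\]
Hence $\Exp(\Sigma_kg)\odot\cU=\Exp(kg_0)\odot S^k\cU$. Writing $\zeta$ for $\zeta(z)$, this says
\[
\big(\Exp(\Sigma_kg)\odot\cU\big)(z,\bm l)=\chi\big(k(z-\lw-\zeta)\big)\,\cU(z,\bm l).
\]
Now take the $\odot$-product of \eqref{ric} with $\cU$ and evaluate at $(z,\bm n)$. Since $g=\Sigma_1g$, we obtain
\begin{align*}
0={}&\big(\chi(z-\nw-\zeta)-1\big)\cU(z,\bm n)\\
&+\sum_{\bm l\in\Z^d}\cU(z,\bm l)\sum_{k\in\Z}\cN_k(\zeta,\bm n-\bm l)\chi\big(k(z-\lw-\zeta)\big).
\end{align*}
The double sum converges absolutely by \eqref{Nk}, because $2\pi|z-\zeta|\le\rho$. By \eqref{four} with $a=z-\lw-\zeta$, the inner sum equals
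\[
\cM(z-\lw,\bm n-\bm l)\,G(\zeta,z-\nw).
\]
The second factor does not depend on $\bm l$, so the double sum is $G(\zeta,z-\nw)(\cU\cM)(z,\bm n)$. Outside a discrete set of $z$, neither $\zeta$ nor $z-\nw$ is a pole of $V$. There \eqref{G} allows us to cancel $G(\zeta,z-\nw)$ from both terms, which leaves
\begin{align}\label{conj}
\big(V(z-\nw)-\hat V(z)\big)\cU(z,\bm n)+(\cU\cM)(z,\bm n)=0.
\end{align}
In other words, $\cU(V+\cM)=\hat V\cU$. Multiplying on the right by $\cU^{-1}$ gives \eqref{t1}.

\medskip
\noindent\textbf{Step 3. The new potential.} Let $h=\hat V-V$. Taking $\bm n=\bm0$ in \eqref{conj}, we find
\[
h(z)=\frac{(\cU\cM)(z,\bm0)}{\cU(z,\bm0)}.
\]
By \eqref{U}, the numerator has modulus at most $3\ep/2$ and the denominator has modulus at least $1/2$. So $h\in\mathscr H_{6\rho}$ and $|h|\le3\ep$. By Cauchy's estimate, $|h'|\le3\ep/\rho$ on $D_{5\rho}=D_{R/2}$. As $h$ is periodic, $|h(z)-h(z-a)|\le(3\ep/\rho)\|a\|_\T$ there for real $a$. Therefore, as in \cite[Lemma I.2]{BLS83},
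\[
|\hat V|_{R/2}\ge|V|_R-3\ep/\rho\ge\tfrac12|V|_R.
\]
This proves \eqref{t3}.

\medskip
\noindent\textbf{Step 4. The self-adjoint case.} Assume $V^*=V$ and $\cM^*=\cM$. We work in $\mathscr A_{R/2,s-\tau}$ and put $\cP=\cU\cU^*$. Then $\cP^*=\cP$ and $\nn{\cP-\bm1}_{R/2,s-\tau}\le C\ep\le1/2$. For a kernel $\cK$ let
\[
[V,\cK](z,\bm n)=\big(V(z)-V(z-\nw)\big)\cK(z,\bm n).
\]
Equation \eqref{conj} and its adjoint read
\[
[V,\cU]=\cU\cM-h\,\cU,\qquad[V,\cU^*]=\cU^*h^*-\cM\cU^*.
\]
Both right-hand sides lie in $\mathscr A_{R/2,s-\tau}$. So, outside a countable set of $z$, the Leibniz rule may be applied term by term to the sum defining $\cP$. It gives
\[
[V,\cP]=[V,\cU]\,\cU^*+\cU\,[V,\cU^*]=\cP h^*-h\cP,
\]
that is,
\[
\big(\hat V(z)-\hat V^*(z-\nw)\big)\cP(z,\bm n)=0.
\]
Since $\cP(z,\bm0)\ne0$, the case $\bm n=\bm0$ shows that $\hat V^*=\hat V$. For $\bm n\ne\bm0$ the first factor is then nonzero by Step 3, so $\cP(\cdot,\bm n)=0$. Thus $\cP$ is a function $p\in\mathscr H_{R/2}$ with $p^*=p$ and $|p-1|\le C\ep\le1/2$.

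Replace $\cU$ by $p^{-1/2}\cU$, using the principal branch. Diagonal kernels commute with $\hat V$, so \eqref{t1} still holds, and so does \eqref{t2} with a larger constant. The new kernel is invertible and satisfies $\cU\cU^*=p^{-1/2}pp^{-1/2}=\bm1$. Hence it is unitary. \qed

\section{Proof of Corollary \ref{cor}}

Apply Theorem \ref{mthm} with $s=\alpha+3\delta$, and note that $s-\tau>\alpha-\tau-4\delta>0$. The exponent $\beta=3\delta/(\alpha-\alpha_0)$ is less than $1$, because $\alpha-\alpha_0>4\delta$. Take $\ep_0=\min\{\ep_*,C_*^{-1/(1-\beta)}\}$. If $\ep=\|\cM\|_{R,\alpha+3\delta}<\ep_0$, then \eqref{t2} gives
\[
\|\cU^{\pm1}-\bm1\|_{R/2,\alpha-\tau-4\delta}\le C_*\ep\le\ep^\beta.
\]
The remaining assertions are part of Theorem \ref{mthm}. \qed

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{alg}]
The strip $D_r$ is invariant under real translations and complex conjugation, and $1+|\bm n|\le(1+|\bm l|)(1+|\bm n-\bm l|)$. Hence the norm is submultiplicative for both products and invariant under \eqref{inv}. The assertion about $S$ holds because $\bm n\mapsto\chi(-\nw)$ is a unitary character of $\Z^d$.

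For the last assertion, let $Q=\{w\in D_R:\ -\rho<\Re w<1+\rho\}$. By periodicity and the mean value property on discs of radius $\rho$,
\[
\sup_{D_{9\rho}}|\cM(\cdot,\bm n)|\le\frac1{\pi\rho^2}\int_Q|\cM(w,\bm n)|\,dA(w),
\]
where $dA$ is area measure. Multiplying by $(1+|\bm n|)^s\le2^s\langle\bm n\rangle^s$ and summing over $\bm n$ gives $\nn{\cM}_{9\rho,s}\le2^s(\pi\rho^2)^{-1}\operatorname{area}(Q)\,\ep$.
\end{proof}

\end{document}
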